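\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ren}{\R^N}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\Cc}{\mathcal{C}_0^\infty}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Improved Hardy and CKN inequalities of fractional order]
{A short proof of the improved Hardy and Caffarelli-Kohn-Nirenberg
inequalities of fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<1$ and $1<p<N/s$. We give short proofs of three results of
Abdellaoui and Bentifour:
\begin{enumerate}
\item for $p\ge2$, the deficit in the sharp fractional Hardy inequality on a
bounded domain controls the Gagliardo seminorms of order less than $s$;
\item a fractional Caffarelli-Kohn-Nirenberg inequality holds in $\ren$ for
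the weight $|x|^{-\beta}|y|^{-\beta}$ with $0<\beta<\frac{N-ps}{2}$;
\item for $\beta=\frac{N-ps}{2}$, it holds in bounded domains with a
subcritical exponent.
\end{enumerate}
All three come from one application of Minkowski's inequality, whose error
term is absorbed by the unweighted Hardy inequality. A second argument, which
relies on convexity alone, extends (1) to every $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

Among the inequalities of Caffarelli, Kohn and Nirenberg \cite{CKN} is the
weighted Sobolev inequality
$$
\big\||x|^{-a}v\big\|_{\frac{pN}{N-p}}\le C\big\||x|^{-a}\nabla v\big\|_p,
\qquad v\in\Cc(\ren),\quad 0<a<\tfrac{N-p}{p}.
$$
It has a well-known short proof. For $u=|x|^{-a}v$, the triangle inequality and
the sharp Hardy inequality give
\begin{equation}\label{local}
\|\nabla u\|_p\le a\big\||x|^{-1}u\big\|_p+\big\||x|^{-a}\nabla v\big\|_p
\le\tfrac{ap}{N-p}\|\nabla u\|_p+\big\||x|^{-a}\nabla v\big\|_p .
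\end{equation}
One absorbs the first term and applies the Sobolev inequality to $u$. Our
purpose is to show that a nonlocal form of \eqref{local} yields the three main
theorems of Abdellaoui and Bentifour \cite{AB}, including their improved Hardy
inequality.

Throughout, $N\ge1$, $p>1$, $0<s<1$ and $ps<N$, and $B_R$ is the ball of radius
$R$ about the origin. For $0<t<\min\{p,N\}$ and $\beta>0$ we write
\begin{gather*}
E_t(u)=\int_{\ren}\int_{\ren}\frac{|u(x)-u(y)|^p}{|x-y|^{N+t}}\,dx\,dy,
\qquad
A_t(u)=\int_{\ren}\frac{|u(x)|^p}{|x|^t}\,dx,\\
W_\beta(v)=\int_{\ren}\int_{\ren}\frac{|v(x)-v(y)|^p}{|x-y|^{N+ps}}
\frac{dx}{|x|^\beta}\frac{dy}{|y|^\beta}.
\end{gather*}
With $e$ any unit vector and $\gamma_t=\frac{N-t}{p}$, we also set
\begin{equation}\label{const}
d\mu_t(r)=2r^{t-1}\Big(\int_{\Sph}\frac{d\omega}{|e-r\omega|^{N+t}}\Big)dr,
\qquad
\Lambda_t=\int_0^1(1-r^{\gamma_t})^p\,d\mu_t(r).
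\end{equation}
For $N=1$, $d\omega$ is the counting measure on $\{\pm1\}$.

Frank and Seiringer \cite[Theorem 1.1]{FS} showed that $\Lambda_t\in(0,\infty)$
is the best constant in the Hardy inequality
\begin{equation}\label{hardy}
\Lambda_tA_t(u)\le E_t(u),\qquad u\in W^{t/p,p}(\ren).
\end{equation}
Here $W^{t/p,p}(\ren)=\{u\in L^p(\ren):E_t(u)<\infty\}$, a space in which
$\Cc(\ren)$ is dense. The constant $\Lambda_{ps}$ is called $\Lambda_{N,p,s}$
in \cite{AB}, and the corresponding deficit is
$$
h_s(u)=E_{ps}(u)-\Lambda_{ps}A_{ps}(u).
$$
For $p\ge2$, the ground state inequality \cite[Theorem 1.2]{FS} provides
$c_p>0$ such that
\begin{equation}\label{gs}
h_s(u)\ge c_p\,W_{\frac{N-ps}{2}}\big(|x|^{\frac{N-ps}{p}}u\big),
\qquad u\in\Cc(\ren).
\end{equation}

The principal result of \cite{AB}, Theorem 1.3 there, is deduced from
\eqref{gs} and reads as follows. The case $p=2$ appears in \cite{APP}.

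\begin{Theorem}\label{main}
Let $p\ge2$, $1<q<p$, and let $\Omega\subset\ren$ be a bounded domain. There is
$C=C(\Omega,N,p,q,s)>0$ such that
$$
h_s(u)\ge C\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{N+qs}}\,dx\,dy
\qquad\text{for all }u\in\Cc(\Omega).
$$
\end{Theorem}

The next two statements are Theorems 1.4 and 1.5 of \cite{AB}. The first is
proved there for $p\ge2$, a restriction that we shall not need.

\begin{Theorem}\label{critical}
Let $1<q<p$, $p^*_{s,q}=\frac{pN}{N-qs}$, $\beta=\frac{N-ps}{2}$, and let
$\Omega\subset\ren$ be a bounded domain. There is $C=C(\Omega,N,p,q,s)>0$ such
that
$$
W_\beta(v)\ge C\,\big\||x|^{-2\beta/p}v\big\|^p_{L^{p^*_{s,q}}(\Omega)}
\qquad\text{for all }v\in\Cc(\Omega).
$$
\end{Theorem}

\begin{Theorem}\label{ckn}
Let $p^*_s=\frac{pN}{N-ps}$ and $0<\beta<\frac{N-ps}{2}$. There is
$S=S(N,p,s,\beta)>0$ such that
$$
W_\beta(v)\ge S\,\big\||x|^{-2\beta/p}v\big\|^p_{L^{p^*_s}(\ren)}
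\qquad\text{for all }v\in\Cc(\ren).
$$
\end{Theorem}

Our proof of Theorem \ref{main} shares two ingredients with \cite{AB,APP},
namely \eqref{gs} and a product rule for differences. It differs in the
treatment of the error term of the product rule. In \cite{AB} this term is
bounded through a weighted Hardy inequality on $\Omega$. That inequality
requires a weighted Picone inequality, the action of a weighted nonlocal
operator on powers of $|x|$, and an extension theorem for weighted spaces. We
use none of these. If the product rule is written at the point closer to the
origin, the coefficient of the error term is the integral defining $\Lambda_t$,
with a smaller exponent in place of $\gamma_t$. So \eqref{hardy} absorbs it,
exactly as in \eqref{local}.

One can also do without \eqref{gs}. A second argument, which quotes no earlier
result and proves \eqref{hardy} for test functions along the way, gives the
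following stronger form of Theorem \ref{main}.

\begin{Theorem}\label{allp}
Let $p>1$ and $0<q<p$. There is $c=c(N,p,q,s)>0$, given explicitly by
\eqref{final}, such that
$$
h_s(u)\ge c\,R^{-(p-q)s}E_{qs}(u)
\qquad\text{for all }R>0\text{ and }u\in\Cc(B_R).
$$
\end{Theorem}

We mention the closest related work. For $p=2$, Frank \cite[Theorem 1.2]{F},
extending an inequality of Solovej, S{\o}rensen and Spitzer, bounded the
seminorms of lower order by $h_s(u)$ and $\|u\|_2$. His proof works in Fourier
space, and it too exploits the fact that a non-optimal power gives a strictly
worse constant. For $1<p<2$, Dyda and Kijaczko \cite{DK} found a substitute for
\eqref{gs} whose remainder is a weighted quadratic form in
$|v|^{p/2}\operatorname{sgn}v$, where $v=|x|^{(N-ps)/p}u$. We are not aware of
an earlier statement of Theorem \ref{allp} in that range. Nguyen and Squassina
\cite{NS} obtained a much larger family of inequalities containing Theorem
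\ref{ckn} by summing over dyadic annuli. Roy and Sahu \cite{RS} gave a level
set proof in the unweighted case and for radially nonincreasing functions.

Section \ref{proofs} contains the proofs of Theorems \ref{main},
\ref{critical} and \ref{ckn}. Section \ref{extension} contains the proof of
Theorem \ref{allp}. Neither section depends on the other.

In both we work on $D=\{(x,y):0<|x|<|y|\}$ and write $\tau=|x|/|y|\in(0,1)$.
The integral of a symmetric function over $\ren\times\ren$ is twice its
integral over $D$. The measure $\mu_t$ enters through polar coordinates.

\begin{Lemma}\label{polar}
For measurable $u$ on $\ren$ and measurable $g\ge0$ on $(0,1)$,
\begin{equation}\label{polar1}
2\iint_D\frac{g(\tau)|u(x)|^p}{|x-y|^{N+t}}\,dx\,dy=A_t(u)\int_0^1g\,d\mu_t .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $x=|x|e$ and put $y=|x|\omega/r$ with $0<r<1$ and $\omega\in\Sph$. Then
$\tau=r$, $dy=|x|^Nr^{-N-1}dr\,d\omega$ and
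$|x-y|=|x||re-\omega|/r=|x||e-r\omega|/r$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

The three theorems rest on the following counterpart of \eqref{local}.

\begin{Lemma}\label{key}
Let $\beta,t>0$ satisfy $ps-\beta\le t\le ps$ and $2\beta+t<N$. Let $v$ be a
bounded measurable function vanishing outside $B_R$, and let
$u=|x|^{-2\beta/p}v$. Then
$$
E_t(u)\le C(N,p,t,\beta)\,(2R)^{ps-t}\,W_\beta(v).
$$
\end{Lemma}

\begin{proof}
We may assume that $W_\beta(v)<\infty$. Put $a=2\beta/p$ and
$\varepsilon=ps-t$. Since $0<a<\gamma_t$, a comparison with \eqref{const} shows
that
$$
\kappa:=\int_0^1(1-r^a)^p\,d\mu_t(r)<\Lambda_t .
$$
On $D$ we have $\tau^au(x)=|y|^{-a}v(x)$, and therefore
\begin{equation}\label{product}
u(x)-u(y)=(1-\tau^a)\,u(x)+|y|^{-a}\big(v(x)-v(y)\big).
\end{equation}
The last term vanishes unless $|x|<R$. In that case, as
$0\le\varepsilon\le\beta$ and $|x|<|y|$,
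\begin{equation}\label{kernel}
\frac{|x-y|^\varepsilon}{|y|^{2\beta}}
\le\frac{2^\varepsilon|y|^{\varepsilon-\beta}}{|y|^\beta}
\le\frac{2^\varepsilon|x|^{\varepsilon-\beta}}{|y|^\beta}
\le\frac{(2R)^\varepsilon}{|x|^\beta|y|^\beta}.
\end{equation}
Apply Minkowski's inequality to \eqref{product} in
$L^p(D,\,2|x-y|^{-N-t}dx\,dy)$. Using \eqref{polar1} for the first term and
\eqref{kernel} for the second, we obtain
$$
E_t(u)^{1/p}\le\big(\kappa A_t(u)\big)^{1/p}
+\big((2R)^\varepsilon W_\beta(v)\big)^{1/p}.
$$
Because $2\beta+t<N$, both $\|u\|_p$ and $A_t(u)$ are finite. Hence
$E_t(u)<\infty$, and \eqref{hardy} gives $A_t(u)\le E_t(u)/\Lambda_t$.
Absorbing this term, we arrive at
\[
\big(1-(\kappa/\Lambda_t)^{1/p}\big)^p\,E_t(u)\le(2R)^\varepsilon W_\beta(v).
\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Choose $R$ with $\Omega\subset B_R$, and take
\begin{equation}\label{choice}
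\beta=\tfrac{N-ps}{2},\qquad t=\max\{qs,\,ps-\beta\}.
\end{equation}
Then $t<ps$, that is, $2\beta+t<N$. So Lemma \ref{key} applies to
$v=|x|^{(N-ps)/p}u$. Since $|x-y|\le2R$ on $\Omega\times\Omega$, the lemma and
\eqref{gs} give
\[
\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{N+qs}}\,dx\,dy
\le(2R)^{t-qs}E_t(u)\le C\,W_\beta(v)\le\frac{C}{c_p}\,h_s(u).
\qedhere
\]
\end{proof}

For the other two theorems we need the fractional Sobolev inequality
\cite[Theorem 6.5]{DPV}: if $0<t<\min\{p,N\}$ and $u$ is measurable with
compact support, then
\begin{equation}\label{sobolev}
\|u\|^p_{\frac{pN}{N-t}}\le C(N,p,t)\,E_t(u).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{critical}]
Let $u=|x|^{-2\beta/p}v$ and take $t$ as in \eqref{choice}. Then
$p^*_{s,q}\le\frac{pN}{N-t}$. By H\"older's inequality on $\Omega$,
\eqref{sobolev} and Lemma \ref{key},
\[
\|u\|^p_{L^{p^*_{s,q}}(\Omega)}\le C_1\|u\|^p_{\frac{pN}{N-t}}
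\le C_2E_t(u)\le C_3W_\beta(v).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ckn}]
Now $2\beta+ps<N$, so Lemma \ref{key} applies with $t=ps$, and its bound does
not depend on $R$. The conclusion follows from \eqref{sobolev}.
\end{proof}

\section{Extension to all $p>1$}\label{extension}

Here we write $h_s(u)$ as the integral of a nonnegative function against
$|x-y|^{-N-ps}$, and then lower the order of the kernel while keeping the
function fixed. This produces a Hardy functional of lower order whose constant
is strictly below the optimal one.

For $0<\theta<1$ and numbers $a,b$, let
$$
F_\theta(a,b)=|a-b|^p-(1-\theta)^{p-1}\big(|a|^p-\theta^{1-p}|b|^p\big).
$$
Since $a=(1-\theta)\frac{a-b}{1-\theta}+\theta\,\frac b\theta$ and $|\cdot|^p$
is strictly convex,
\begin{equation}\label{convex}
F_\theta(a,b)\ge0,\quad\text{with equality only if }b=\theta a.
\end{equation}
This is a form of the first inequality in \cite[Lemma 2.6]{FS}. The next lemma
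is the identity behind \cite[Proposition 2.2]{FS}, written for powers of $|x|$.
We prove it with a dilation invariant truncation, a device also used in
\cite{BDS}.

\begin{Lemma}\label{identity}
Let $0<t<\min\{p,N\}$, $0<\gamma\le\gamma_t$ and $u\in\Cc(\ren)$. Then
\begin{equation}\label{id}
2\iint_D\frac{F_{\tau^\gamma}(u(x),u(y))}{|x-y|^{N+t}}\,dx\,dy
+\lambda_t(\gamma)A_t(u)=E_t(u),
\end{equation}
where
$$
\lambda_t(\gamma)=\int_0^1(1-r^\gamma)^{p-1}
\big(1-r^{N-t-\gamma(p-1)}\big)\,d\mu_t(r)\in(0,\infty).
$$
\end{Lemma}

\begin{proof}
Fixing $y$ and putting $x=r|y|\omega$, we get the companion of \eqref{polar1},
\begin{equation}\label{polar2}
2\iint_D\frac{g(\tau)|u(y)|^p}{|x-y|^{N+t}}\,dx\,dy
=A_t(u)\int_0^1g(r)\,r^{N-t}\,d\mu_t(r).
\end{equation}
Let $0<\delta<1$. Integrate the three terms of $F_{\tau^\gamma}(u(x),u(y))$
separately over $D\cap\{\tau<\delta\}$, using \eqref{polar1} and
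\eqref{polar2} for the last two. The integrals are finite, because $E_t(u)$,
$A_t(u)$ and $\mu_t((0,\delta))$ are finite and $N-t-\gamma(p-1)>0$. This gives
\eqref{id} with the integrations restricted to $\tau<\delta$ and $r<\delta$.
All integrands in \eqref{id} are nonnegative, so we may let $\delta\uparrow1$
by monotone convergence. Taking any $u\not\equiv0$ shows that
$\lambda_t(\gamma)<\infty$.
\end{proof}

Since $\lambda_t(\gamma_t)=\Lambda_t$, the choice $\gamma=\gamma_t$ proves
\eqref{hardy} for $u\in\Cc(\ren)$. This is the only case used below.

\begin{proof}[\bf Proof of Theorem \ref{allp}]
Let $\alpha=\gamma_{ps}$. Define $\Phi(x,y)=F_{\tau^\alpha}(u(x),u(y))\ge0$ on
$D$, and $\Phi=0$ elsewhere. For $0<t\le ps$ we have $\alpha\le\gamma_t$, so
Lemma \ref{identity} gives
$$
P_t:=2\int_{\ren}\int_{\ren}\frac{\Phi(x,y)}{|x-y|^{N+t}}\,dx\,dy
=E_t(u)-\lambda_t(\alpha)A_t(u).
$$
In particular $P_{ps}=h_s(u)$.

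We claim that $t(2R)^tP_t$ is nondecreasing in $t$. Note that $\Phi(x,y)=0$ if
$|x|\ge R$. Fix $0<|x|<R$ and $\omega\in\Sph$, and put $y=x+2R\rho\,\omega$ and
$f(\rho)=\Phi(x,y)$. For $\rho\ge1$, $|y|$ exceeds $R$ and increases with
$\rho$. Hence
$$
f(\rho)=|u(x)|^p\big(1-(1-\tau^\alpha)^{p-1}\big)
$$
is nonincreasing on $[1,\infty)$. Substituting $\xi=\rho^{-t}$ on that
interval, we find
$$
t\int_0^\infty\frac{f(\rho)}{\rho^{1+t}}\,d\rho
=\int_0^1\frac{t\,f(\rho)}{\rho^{1+t}}\,d\rho+\int_0^1f(\xi^{-1/t})\,d\xi .
$$
Both integrands on the right are nondecreasing in $t$. Integration in $\omega$
and $x$ proves the claim.

By the claim and \eqref{hardy} with $t=qs$,
\begin{equation}\label{final}
h_s(u)\ge\frac qp\,(2R)^{-(p-q)s}P_{qs}
\ge\frac qp\,(2R)^{-(p-q)s}
\Big(1-\frac{\lambda_{qs}(\alpha)}{\Lambda_{qs}}\Big)E_{qs}(u).
\end{equation}
The constant is positive. Indeed $\gamma_{qs}\ne\alpha$, so \eqref{convex}
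gives
\[
\Lambda_{qs}-\lambda_{qs}(\alpha)
=\int_0^1F_{r^\alpha}\big(1,r^{\gamma_{qs}}\big)\,d\mu_{qs}(r)>0.
\qedhere
\]
\end{proof}

\end{document}
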